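# A short proof that four subadditive agents can each get half of their maximin share

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christodoulou, Christoforidis, Mastrakoulis and Sgouritsa proved that a 1/2-MMS allocation exists for at most four agents with subadditive valuations. We give a short, self-contained proof in which one minimal choice replaces their sequence of candidate allocations. The same choice also yields a stronger theorem: three of the four agents may compute their shares with three parts instead of four.

## 1. Introduction

Let $M$ be a finite set of items. Each of $n$ agents has a valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. Valuations are monotone and *subadditive*: $v_i(X\cup Y)\le v_i(X)+v_i(Y)$. Put

$$\mu_i(d)=\max_{(P_1,\dots,P_d)}\ \min_{1\le j\le d} v_i(P_j),$$

where the maximum is over partitions of $M$ into $d$ possibly empty sets. The *maximin share* (MMS) of agent $i$ is $\mu_i(n)$ [1]. An allocation is a list of pairwise disjoint sets $A_1,\dots,A_n\subseteq M$. By monotonicity, leftover items may be handed out arbitrarily.

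**Theorem 1** (Christodoulou, Christoforidis, Mastrakoulis and Sgouritsa [2]). *If $n\le4$, there is an allocation with $v_i(A_i)\ge\mu_i(n)/2$ for every agent $i$.*

### Previous results

The factor $1/2$ is optimal, by examples of Ghodsi et al. [4]. For general $n$, the best known factor is $\Omega(1/\log^* n)$, due to Li and Sun [5]. It improves the factor $\Omega(1/\log\log n)$ that follows from work of Seddighin and Seddighin [6] and Feige [3]. These general results do not imply Theorem 1. To my knowledge, the proof in [2] is the only previous one.

For four agents, that proof makes two opening cuts and then builds four candidate allocations in succession, each from the failure of the one before. It tracks eleven auxiliary bundles through five groups of disjointness conditions. It actually gives each agent $i$ at least $\mu_i(d_i)/2$ for $(d_1,\dots,d_4)=(3,3,4,4)$.

### What is new

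We keep three ideas from [2], and prove everything we use: the two opening cuts, reserving a whole MMS bundle for one agent, and finishing by cut-and-choose.

The new idea is to consider a configuration of three sets, called a *fork*, and to take one with the fewest items. If cut-and-choose could not complete it to an allocation, there would be a smaller fork. This observation (Step 2 in Section 3) replaces the whole sequence of candidates and its bookkeeping.

Minimality also gives the following strengthening.

**Theorem 2.** *If $2\le n\le4$, there is an allocation with $v_i(A_i)\ge\mu_i(n-1)/2$ for all $i<n$, and $v_n(A_n)\ge\mu_n(n)/2$.*

The cases $n=2,3$ are in [2]. The case $n=4$ appears to be new. Since $\mu_i(3)\ge\mu_i(4)$, it improves the guarantee $(3,3,4,4)$ to $(3,3,3,4)$. As noted in [2], $(3,3,3,3)$ is impossible: take three items, with every nonempty set worth $1$ to everyone.

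Sections 2 and 3 contain the complete proof of Theorem 1. Section 4 is needed only for Theorem 2.

## 2. One lemma

Suppose each agent $i$ has a number $\mu_i\ge0$ and some pairwise disjoint sets, called her *parts*, each worth at least $\mu_i$ to her. For Theorem 1 we take $\mu_i=\mu_i(n)$, so that everyone has $n$ parts.

A set is *good* for agent $i$ if it is worth at least $\mu_i/2$ to her. An allocation is *fair* if everyone receives a set that is good for her. A set $X$ *spoils* a part $P$ of agent $i$ if $P\setminus X$ is not good for her. Thus, if $X$ leaves two of her parts unspoiled, she has two disjoint good sets outside $X$.

**Lemma.**

(a) *If $X$ spoils a part $P$ of agent $i$, then $P\cap X$ is nonempty and good for $i$.*

(b) *Two disjoint sets never spoil the same part.*

(c) (Cut-and-choose.) *Suppose $X$ leaves two parts of agent $i$ unspoiled and is disjoint from a part $R$ of another agent $j$. Then $i$ and $j$ can be given disjoint good sets outside $X$.*

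*Proof.* (a) By subadditivity, $v_i(P\cap X)\ge v_i(P)-v_i(P\setminus X)>\mu_i/2\ge 0$.

(b) If $X$ spoils $P$ and $Y$ is disjoint from $X$, then $P\setminus Y$ contains the good set $P\cap X$.

(c) Agent $i$ has two disjoint good sets outside $X$. By (b), one of them, say $C$, does not spoil $R$. Give $C$ to $i$ and $R\setminus C$ to $j$. ∎

## 3. Proof of Theorem 1

**One or two agents.** A single agent takes $M$. For two agents, apply (c) with $X=\emptyset$.

**Three agents.** Fix two parts of agent 1. By (b), each is spoiled by at most one of the three parts of agent 3, so some part $R$ of agent 3 spoils neither. Hence agent 1 has disjoint good sets $A,A'$ outside $R$.

If $A$ is good for agent 2, then $(A',A,R)$ is fair. Otherwise, by (a), $A$ spoils no part of agent 2. Give $A$ to agent 1 and apply (c) with $X=A$ to agents 2 and 3.

**Four agents.** A *fork* is a triple $(A;B,B')$ of pairwise disjoint sets such that

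- $A$ is good for one of the agents 1, 2, 3, and both $B$ and $B'$ are good for another of these three;
- $A\cup B\cup B'$ is disjoint from some part of agent 4.

*Step 1: a fork exists.* Let $R_1,\dots,R_4$ be the parts of agent 4. By (b), one of $R_1\cup R_2$ and $R_3\cup R_4$, say the first, spoils at most half of the parts of agent 1. So agent 1 has disjoint good sets $A_1,A_2$ outside $R_1\cup R_2$.

Likewise, one of the disjoint sets $A_1\cup R_1$ and $A_2\cup R_2$, say the first, spoils at most half of the parts of agent 2. So agent 2 has disjoint good sets $B,B'$ outside $A_1\cup R_1$, and $(A_1;B,B')$ is a fork.

*Step 2: a smallest fork gives a fair allocation.* Choose a fork $(A;B,B')$ minimizing $|A\cup B\cup B'|$. Rename agents 1, 2, 3 so that $A$ is good for agent 1 and $B,B'$ are good for agent 2.

If $A\cup B$ spoiled three parts of agent 3, then by (a) it would contain three disjoint nonempty sets $C,C',C''$, each good for her. Then $(B';C,C')$ would be a smaller fork, since it omits $C''$. So $A\cup B$ leaves at least two of her four parts unspoiled. Give $A$ to agent 1 and $B$ to agent 2, and apply (c) with $X=A\cup B$ to agents 3 and 4. ∎

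## 4. Proof of Theorem 2

Now take $\mu_i=\mu_i(n-1)$ for $i<n$, and $\mu_n=\mu_n(n)$. Agent $n$ has $n$ parts and the others have $n-1$. The arguments above for two and three agents use only $(1,2)$ and $(2,2,3)$ parts respectively, so they apply unchanged.

Let $n=4$, and suppose that there is no fair allocation. Step 1 still holds, because spoiling at most half of three parts leaves two unspoiled. Let $U$ be the union of a smallest fork, and let $R$ be a part of agent 4 disjoint from $U$. Let $Z$ be an inclusion-minimal subset of $R$ that is good for agent 4.

**Claim.** *For each of the agents 1, 2, 3, the set $Z$ is good for her and lies inside one of her parts.*

*Proof.* Take any fork $(A;B,B')$ with union $U$. Say $A$ is good for $i$ and $B,B'$ are good for $j$, where $\{i,j,k\}=\{1,2,3\}$. We prove the claim for $k$.

The set $A\cup B$ spoils two parts of $k$, since otherwise (c) would complete a fair allocation. Let $C,C'$ be the intersections of these two parts with $A\cup B$. By (a), $(B';C,C')$ is a fork, so minimality forces $C\cup C'=A\cup B$. Hence the third part $P$ of agent $k$ is disjoint from $A\cup B$. Put $Y=P\cap Z$.

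- The set $Z$ spoils $P$, since otherwise giving $A,\ B,\ P\setminus Z,\ Z$ to $i,j,k,4$ would be fair. By (a), $Y$ is good for $k$.
- The set $Y$ spoils $R$, since otherwise giving $A,\ B,\ Y,\ R\setminus Y$ to $i,j,k,4$ would be fair. By (a), $Y$ is good for agent 4.

By the minimality of $Z$ we have $Y=Z$, which proves the claim for $k$.

The fork $(B';C,C')$ also has union $U$, with the roles $(i,j,k)$ replaced by $(j,k,i)$. Repeating the argument therefore proves the claim for $i$, and then for $j$. ∎

Give $Z$ to agent 3. Since $Z$ lies inside one part of each of the agents 1, 2, 4, they still have $2,2,3$ parts respectively in $M\setminus Z$. The three-agent case, applied in $M\setminus Z$, completes a fair allocation. This contradiction proves Theorem 2. ∎
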